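\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{\bf Uniqueness for the Total Variation Wasserstein Flow in One Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singular fourth order equation $u_t+[m(u)(\mathrm{sign}\,u_x)_{xx}]_x=0$, where $m$ is a Lipschitz continuous mobility. For $m(u)=u$ this is the Wasserstein gradient flow of the total variation, for which weak solutions were constructed by Carlier and Poon and by Lin and Santambrogio. We prove that the weak solution is unique if the initial density is bounded away from zero and has bounded variation, or is continuous, or more generally is close to a BV function in the uniform norm. On BV data the solutions form a semigroup, which is Lipschitz continuous in $H^{-1}$ on sets of bounded variation, uniformly in time. For data of infinite variation, the main tool is a pointwise lower bound on the length of the intervals where a solution attains its local extrema.
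\end{abstract}

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq}
u_t+\bigl[m(u)\,z_{xx}\bigr]_x=0,\qquad z\in \mathrm{Sign}(u_x),\qquad u(0,x)=\bar u(x),
\end{equation}
where $\mathrm{Sign}(0)=[-1,1]$. On the mobility we assume
\begin{itemize}
\item[{\bf (A)}] {\it The function $m:\R\to[0,+\infty[$ is Lipschitz continuous, with constant $L>0$.}
\end{itemize}
The main example is $m(u)=|u|$. For nonnegative densities, (\ref{eq}) is then the one-dimensional case of
\begin{equation}\label{tvw}
u_t+\mathrm{div}\Big(u\,\nabla\,\mathrm{div}\frac{\nabla u}{|\nabla u|}\Big)=0,
\end{equation}
the gradient flow of the total variation in the Wasserstein metric. This model was proposed in \cite{BFS} for the smoothing of densities; see also \cite{BCDS}.

We work with functions of period one in $x$. Norms and total variations are taken over one period. If $w$ has zero mean, $\|w\|_{-1}$ denotes the $L^2$ norm of its primitive with zero mean.

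\begin{definition}\label{def}
A bounded measurable function $u:[0,T]\times\R\to\R$, periodic in $x$, is a {\bf weak solution} of (\ref{eq}) if it has the following two properties.
\begin{itemize}
\item[(i)] The map $t\mapsto u(t)\in L^\infty$ is weak$^*$ continuous on $[0,T]$, and $u(0)=\bar u$.
\item[(ii)] There is a multiplier $z$, with $|z|\le1$ and $z\in L^2([s,T];H^2_{per})$ for every $s>0$, such that $u_t+[m(u)z_{xx}]_x=0$ in the sense of distributions. Moreover, for a.e.~$t$ one has $u(t)\in BV$ and
\begin{equation}\label{cal}
z(t,\cdot)\,D_xu(t,\cdot)=|D_xu(t,\cdot)|\qquad\hbox{as measures.}
\end{equation}
\end{itemize}
If one can take $s=0$, we say that $u$ has {\bf finite dissipation}.
\end{definition}

When $m$ is constant, (\ref{eq}) is the gradient flow of a convex functional in the Hilbert space $H^{-1}$ and generates a contractive semigroup \cite{GG,GKL,K}. For (\ref{tvw}) the known results concern existence. Carlier and Poon \cite{CP} obtained solutions with finite dissipation on a bounded interval, for BV densities bounded away from zero, as subsequential limits of the Jordan--Kinderlehrer--Otto scheme. Lin and Santambrogio \cite{LS} recently proved existence on the torus of any dimension, for every initial density bounded above and below by positive constants. Both constructions rest on compactness. To our knowledge, uniqueness has not been established even in one dimension and for smooth positive data.

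The difficulty is that a variable mobility destroys contractivity. As the next example shows, solutions can separate at an arbitrarily large rate.

\begin{example}\label{ex}{\rm
Let $m(u)=|u|$ and $0<\lambda<1/8$. On $[-1/2,1/2]$ take
$$
\bar u(x)=\begin{cases}0&\hbox{if }|x|<\lambda/2,\\ 1&\hbox{if }\lambda/2<|x|<1/4,\\ 2&\hbox{if }|x|>1/4.\end{cases}
$$
The equations (\ref{ode}) below give a piecewise constant solution $u$. On the region $|x|\le1/8$ it is stationary during a time interval $[0,T]$ independent of $\lambda$. A second solution $v$, with the same mean, is obtained by replacing the empty interval with a centered interval of length $\ell(t)$ where $v=h(t)$, with
$$
\dot h=24\,h/\ell^3,\qquad (1-h)\ell=\lambda,\qquad h(0)=\eta\ll1 .
$$
One computes $\|v(t)-u(t)\|_{-1}=h\lambda\sqrt{\ell/12}$. Therefore
$$
\lim_{\eta\to0}\frac{\|v(t)-u(t)\|_{-1}}{\|v(0)-u(0)\|_{-1}}=e^{24t/\lambda^3},
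$$
although all these solutions have total variation at most $4$.}
\end{example}

Our aim is to prove uniqueness in spite of this instability. We first show that the rate in the example is the worst possible one. At almost every time a weak solution has finitely many flat extrema, called facets, and the rate of separation is at most a constant times $\ell^{-3}$, where $\ell$ is the length of the shortest facet. For solutions with finite dissipation this rate is integrable in time. For rougher data we prove a coarsening estimate, which bounds the rate by $\ve/t$ with $\ve$ small. This is enough, because two solutions with the same initial datum are at distance $O(t^{1/3})$.

Section~\ref{s2} states the results, and Section~\ref{s3} proves the stability estimate. Piecewise constant solutions are constructed in Section~\ref{s4}, and their coarsening is studied in Section~\ref{s5}. The uniqueness theorem is proved in Section~\ref{s6}.

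\section{Statement of the results}\label{s2}

The first theorem allows the mobility to vanish.

\begin{theorem}\label{t1}
Assume {\bf (A)}. Let $u,v$ be weak solutions with the same mean, with multipliers $z,\zeta$. Then, for all $0\le s\le t\le T$ such that the integral below is finite,
\begin{equation}\label{stab}
\|u(t)-v(t)\|_{-1}\le\exp\Big\{\frac L4\int_s^t\bigl(\|z_{xx}\|_{L^2}^2+\|\zeta_{xx}\|_{L^2}^2\bigr)\,d\tau\Big\}\,\|u(s)-v(s)\|_{-1}.
\end{equation}
In particular, (\ref{eq}) has at most one solution with finite dissipation.
\end{theorem}

The main theorem applies to all weak solutions, with no assumption on their variation or dissipation as $t\to0$.

\begin{theorem}\label{t2}
Assume {\bf (A)}, and let $m>0$ on an interval $[\alpha,\beta]$, $\alpha<\beta$. There exists $\delta_0>0$, depending only on $m,\alpha,\beta$, with the following property. If $\bar u$ takes values in $[\alpha,\beta]$ and
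\begin{equation}\label{near}
\inf_{w\in BV}\|\bar u-w\|_{L^\infty}<\delta_0,
\end{equation}
then the Cauchy problem (\ref{eq}) has at most one weak solution.
\end{theorem}

The infimum in (\ref{near}) is zero whenever $\bar u$ has one-sided limits at every point. This includes all BV functions and all continuous functions.

\begin{theorem}\label{t3}
In the same setting, let $\mathcal D$ be the set of BV functions with values in $[\alpha,\beta]$, and let $\Phi'=1/m$ on $[\alpha,\beta]$. For every $\bar u\in\mathcal D$ there is a unique weak solution $t\mapsto S_t\bar u\in\mathcal D$, defined for all $t\ge0$. It has finite dissipation. If $\bar u,\bar v\in\mathcal D$ have the same mean, then for all $t\geq 0$
\begin{equation}\label{lip}
\|S_t\bar u-S_t\bar v\|_{-1}\le\exp\Big\{\frac L4\Big(\TV\{\Phi(\bar u)\}+\TV\{\Phi(\bar v)\}\Big)\Big\}\,\|\bar u-\bar v\|_{-1}.
\end{equation}
\end{theorem}

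For the Wasserstein flow, (\ref{lip}) holds with $L=1$ and $\Phi=\ln$. The results also apply on a bounded interval, with zero flux and $z=0$ at the endpoints. Indeed, extending $u$ evenly and $z$ oddly, and rescaling, one obtains a periodic weak solution. Thus the one-dimensional solutions of \cite{CP} are unique for all the data considered there. Those of \cite{LS} are unique in one dimension under (\ref{near}). We do not settle the case of bounded data which violate (\ref{near}), nor the case of several space dimensions.

\section{Proof of Theorem \ref{t1}}\label{s3}

{\bf 1.} Let $u$ be a weak solution and call $J\doteq m(u)z_{xx}$ its flux. We claim that, for a.e.~$t$,
\begin{equation}\label{aff}
J(t,\cdot)\hbox{ is affine on every open interval where }u(t,\cdot)\hbox{ is constant.}
\end{equation}
The same mechanism is used by Bressan and Shen \cite{BS} to show that the switching function of a conservation law with gradient-dependent flux is affine on the plateaus of a solution.

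Let $Q$ be an open interval with rational endpoints, and let $\psi\in C_c^\infty(Q)$. The function $g(t)=\int u(t,x)\psi'(x)\,dx$ is locally absolutely continuous on $]0,T]$, with $\dot g=\int J\psi''\,dx$. It vanishes whenever $u(t)$ is constant on $Q$, and $\dot g=0$ a.e.~on the set $\{g=0\}$. Letting $Q$ vary, and letting $\psi$ range over a countable family which is dense in the $C^2$ norm, we obtain (\ref{aff}).

We say that $t$ is a {\bf regular time} if $z(t)\in H^2$, $u(t)\in BV$, and (\ref{cal}), (\ref{aff}) hold.

\medskip
{\bf 2.} Fix a regular time. If $u$ is constant, then $J$ is affine, periodic and has zero mean, hence $J=0$.

Otherwise, by (\ref{cal}), the $C^1$ function $z$ takes both values $\pm1$. Let $]a,b[$ be a component of $\{|z|<1\}$. Then $z_x(a)=z_x(b)=0$, and $u$ equals a constant $h$ on $]a,b[$. If $m(h)>0$, then $z$ is a polynomial of degree at most $3$ on this interval, by (\ref{aff}). In this case $z(a)\neq z(b)$, since otherwise $z$ would be constant.

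We call $[a,b]$ a {\bf facet} if $z(a)\ne z(b)$. By uniform continuity of $z$, there are finitely many facets in a period. We label them from left to right as $I_i=[a_i,b_i]$, and write $\ell_i$, $\bar x_i$, $h_i$ for the length, the midpoint and the value of $u$. Set $s_i\doteq z(b_i)$.

Between a point where $z=1$ and a point where $z=-1$ there is always a facet. Hence the signs $s_i$ alternate, and $z\neq -s_i$ on $]a_i,b_{i+1}[$. By (\ref{cal}),
\begin{equation}\label{mon}
s_iu\quad\hbox{is nondecreasing on }\,]a_i,b_{i+1}[\,.
\end{equation}
Thus $s_i=1$ at local minima and $s_i=-1$ at local maxima. Define
\begin{equation}\label{cub}
\hat z(x)\doteq s_i\,\frac{3y-y^3}{2},\qquad y=\frac{2(x-\bar x_i)}{\ell_i},\qquad\hbox{for }x\in I_i,
\end{equation}
and $\hat z\doteq s_i$ on $[b_i,a_{i+1}]$. Since $z_{xx}=0$ a.e.~on $\{|z|=1\}$, we have $J=m(u)\hat z_{xx}$ a.e. Explicitly,
\begin{equation}\label{flux}
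J=-\frac{24\,s_i\,m(h_i)}{\ell_i^3}\,(x-\bar x_i)\quad\hbox{on }I_i,\qquad J=0\quad\hbox{outside the facets.}
\end{equation}
The cubic minimizes $\int_{I_i}z_{xx}^2$ for given boundary values of $z$ and $z_x$. Setting $\ell_u\doteq\min_i\ell_i$, or $\ell_u\doteq+\infty$ if $u$ is constant, we thus find
\begin{equation}\label{48}
\int_{I_i}\hat z_{xx}^2\,dx=\frac{48}{\ell_i^3},\qquad \frac{48}{\ell_u^3}\le\|z_{xx}\|^2_{L^2},\qquad \|J\|_{L^\infty}\le\frac{12\,\|m(u)\|_{L^\infty}}{\ell_u^2}.
\end{equation}

From now on, $U(t,\cdot)$ denotes the primitive of $u(t,\cdot)$ with $\int_0^1U\,dx=0$, and similarly for other solutions. The function $U$ is continuous on $[0,T]\times\R$ and Lipschitz continuous in $x$. Since $J$ has zero mean by (\ref{flux}), we have $U_t=-J$.

\medskip
{\bf 3.} Fix a time which is regular for both $u$ and $v$. Let $W\doteq V-U$, which is periodic, and let $M'=m$. We claim that
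\begin{equation}\label{sub}
\TV\{M(v)\}\ge\TV\{M(u)\}+\int_0^1JW\,dx-\frac{12L}{\ell_u^3}\|W\|^2_{L^2}.
\end{equation}
This is a subgradient inequality with a variable quadratic error, of the kind studied abstractly in \cite{DMT}.

The claim is trivial if $u$ is constant. Otherwise, $\frac12s_i\hat z_x$ is a probability density on $I_i$ which vanishes at the endpoints. The corresponding average of $v$ is
$$
v_i\doteq\frac{s_i}2\int_{I_i}\hat z_x\,v\,dx=h_i-\frac{s_i}2\int_{I_i}\hat z_{xx}W\,dx.
$$
By (\ref{48}) this gives
\begin{equation}\label{vi}
-2s_i\,m(h_i)(v_i-h_i)=\int_{I_i}JW\,dx,\qquad (v_i-h_i)^2\le\frac{12}{\ell_i^3}\int_{I_i}W^2dx.
\end{equation}
In the interior of $I_i$ choose a continuity point $y_i$ of $v$ such that $s_iv(y_i)\le s_iv_i$. The signs $s_i$ alternate and $M$ is nondecreasing. Summing over one period, we obtain
\begin{align*}
\TV\{M(v)\}&\ge-2\sum_is_iM(v(y_i))\ge-2\sum_is_iM(v_i)\\
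&\ge-2\sum_is_iM(h_i)-2\sum_is_i\,m(h_i)(v_i-h_i)-L\sum_i(v_i-h_i)^2.
\end{align*}
By (\ref{mon}), the first term in the last line equals $\TV\{M(u)\}$. Hence (\ref{sub}) follows from (\ref{vi}).

\medskip
{\bf 4.} Let $\tilde J$ be the flux of $v$. Then $W_t=J-\tilde J\in L^2([s,T];L^2)$ for every $s>0$. We add (\ref{sub}) to the same inequality with $u$ and $v$ interchanged. The total variations cancel, and for a.e.~$t$ we get
\begin{equation}\label{gron}
\frac12\frac d{dt}\|W\|^2_{L^2}=\int_0^1(J-\tilde J)W\,dx\le12L\Big(\frac1{\ell_u^3}+\frac1{\ell_v^3}\Big)\|W\|_{L^2}^2.
\end{equation}
By (\ref{48}) and Gronwall's lemma, (\ref{stab}) holds for $s>0$. The case $s=0$ follows by continuity. \qed

\medskip
Example~\ref{ex} shows that the constant $12$ in (\ref{gron}) cannot be improved.

\section{Front tracking and proof of Theorem \ref{t3}}\label{s4}

In the rest of the paper, $m_0>0$ and $m_1$ denote the minimum and the maximum of $m$ on $[\alpha,\beta]$. We follow the front tracking method for conservation laws \cite{B}. In the present case it produces exact solutions.

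\medskip
{\bf 1.} Consider a nonconstant periodic function with finitely many jumps per period, equal to $u_j\in[\alpha,\beta]$ on $]x_{j-1},x_j[$, where $u_j\ne u_{j+1}$. Set $\ell_j=x_j-x_{j-1}$. Let $s_j=1$ if $u_j$ is smaller than both neighboring values, $s_j=-1$ if it is larger than both, and $s_j=0$ otherwise. The intervals with $s_j\neq0$ are the facets. We let the function evolve according to
\begin{equation}\label{ode}
\dot u_j=\frac{24\,s_j\,m(u_j)}{\ell_j^3},\qquad\dot x_j=\frac{F_j-F_{j+1}}{|u_{j+1}-u_j|},\qquad F_j\doteq\frac{12\,|s_j|\,m(u_j)}{\ell_j^2}.
\end{equation}
The right hand sides are locally Lipschitz continuous as long as all lengths and all jumps are nonzero.

As multiplier we take the function (\ref{cub}). Then (\ref{cal}) holds and the flux is given by (\ref{flux}). Its left and right limits at $x_j$ are $-\sigma F_j$ and $-\sigma F_{j+1}$, where $\sigma=\mathrm{sign}(u_{j+1}-u_j)$. Hence (\ref{ode}) expresses the equation $u_t+J_x=0$ away from the jumps, together with the Rankine--Hugoniot conditions. We thus obtain a weak solution. Since maxima decrease and minima increase, its values remain in $[\alpha,\beta]$. Moreover,
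\begin{equation}\label{diss}
\frac d{dt}\TV\{\Phi(u)\}=-2\sum_j\frac{s_j\dot u_j}{m(u_j)}=-\sum_{s_j\neq0}\frac{48}{\ell_j^3}=-\|z_{xx}\|^2_{L^2}.
\end{equation}

Suppose that the maximal solution of (\ref{ode}) ends at a finite time $t_*$. By (\ref{diss}), $U_t$ is square integrable and the variation of $u$ is bounded. Hence $u(t)$ converges in $L^1$ to a limit $u(t_*)$. Choose $t_k\uparrow t_*$ so that the values $u_j(t_k)$ and the points $x_j(t_k)$ converge, after shifting the labels by whole periods if necessary. Some length or some jump must tend to zero, for otherwise the solution could be continued. So $u(t_*)$ is piecewise constant with fewer jumps, and we restart from this function. Constant functions are kept constant.

After finitely many restarts we obtain a global weak solution, which we call a {\bf front tracking solution}. By (\ref{diss}) and lower semicontinuity, it satisfies
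\begin{equation}\label{diss2}
\TV\{\Phi(u(t))\}+\int_0^t\|z_{xx}\|_{L^2}^2\,d\tau\le\TV\{\Phi(u(0))\}.
\end{equation}

\medskip
{\bf 2.} Given $\bar u\in\mathcal D$, let $u_n$ be the front tracking solution whose initial values are the averages of $\bar u$ on a grid of mesh $1/n$. Each average lies between the essential infimum and supremum of $\bar u$ on its cell. Hence $\TV\{\Phi(u_n(0))\}\le\TV\{\Phi(\bar u)\}$.

By (\ref{diss2}) and Theorem~\ref{t1}, the sequence $u_n(t)$ is Cauchy for $\|\cdot\|_{-1}$, uniformly in $t$, and has uniformly bounded variation. It therefore converges in $L^1$ to some $u(t)\in\mathcal D$, which is weak$^*$ continuous in time. Along a subsequence, the multipliers $z_n$ converge weakly in $L^2([0,T];H^2_{per})$, for every $T$, to a limit $z$ with
\begin{equation}\label{diss3}
|z|\le1,\qquad\int_0^\infty\|z_{xx}\|^2_{L^2}\,dt\le\TV\{\Phi(\bar u)\}.
\end{equation}
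The equation passes to the limit, because $m(u_n)\to m(u)$ strongly in $L^2$. From the identity $\TV\{u_n\}=-\int_0^1u_n\,z_{n,x}\,dx$ we deduce
$$
\int_0^T\TV\{u(t)\}\,dt\le-\int_0^T\!\!\int_0^1u\,z_x\,dx\,dt.
$$
Since $|z|\le1$, this implies (\ref{cal}) for a.e.~$t$. Thus $u$ is a weak solution with finite dissipation, and (\ref{lip}) follows from (\ref{stab}) and (\ref{diss3}). Uniqueness among all weak solutions is a special case of Theorem~\ref{t2}, whose proof does not use the present step. \qed

\section{A coarsening estimate}\label{s5}

In this section $u$ is a front tracking solution with values in $[\alpha,\beta]$. As in Section~\ref{s3}, indices now label only the facets $I_i=[a_i,b_i]$, $i\in\mathbb Z$. We write
$$
D_i\doteq|h_{i+1}-h_i|,\qquad \gamma_i\doteq a_{i+1}-b_i\ge0 .
$$
Between two restarts, each gap $\gamma_i$ is either always zero or always positive. From (\ref{ode}) we obtain
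\begin{align}
\dot D_i&\le-24\,m_0\bigl(\ell_i^{-3}+\ell_{i+1}^{-3}\bigr),\label{Ddot}\\
\dot b_i&=\frac{12\,m(h_i)}{\ell_i^2\,|u(b_i+)-h_i|}>0&&\hbox{if }\gamma_i>0,\label{free}\\
\dot b_i&\ge\frac{12\,m(h_i)}{D_i}\bigl(\ell_i^{-2}-\ell_{i+1}^{-2}\bigr)-12L\,\ell_{i+1}^{-2}&&\hbox{if }\gamma_i=0.\label{cont}
\end{align}
All statements about right endpoints have counterparts for left endpoints, obtained by the reflection $x\mapsto-x$.

Let $t_*$ be a restarting time and let $t_k\uparrow t_*$ be as in Section~\ref{s4}. We shall use the following fact.
\begin{itemize}
\item[{\bf (R)}] {\it If $\ell_u(t_k)$ is bounded away from zero, then every facet of $u(t_*)$ contains the limit of a facet of $u(t_k)$, and the heights converge.}
\end{itemize}
Indeed, let $I$ be a facet where $u(t_*)$ has a local maximum $h$. Take points $y^-,y^+$ inside the two neighboring intervals of constancy, different from all limits of jump points. For large $k$, the maximum of $u(t_k)$ on $[y^-,y^+]$ is attained on a facet contained in this interval. Along a subsequence this facet has a fixed label. Its limit is a nontrivial interval where $u(t_*)\ge h$, and hence lies in $I$. Minima are treated in the same way.

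By (\ref{free})--(\ref{cont}), a facet of minimal length satisfies $\dot\ell_i\ge-24L/\ell_i^2$. Together with {\bf (R)}, this yields
\begin{equation}\label{slow}
\ell_u(t)^3\ge\ell_u(\tau)^3-72L\,(t-\tau)\qquad\hbox{for all }t\ge\tau.
\end{equation}
We now show that, in the absence of spikes, the minimal length doubles in a short time.

\begin{definition}
A function has a {\bf $(\delta,R,\lambda)$-spike} if some interval of length $R\lambda$ contains three non-overlapping intervals of length $\lambda/2$ on which its averages $w_1,w_2,w_3$, listed from left to right, satisfy
$$
w_2\ge\max\{w_1,w_3\}+\delta\qquad\hbox{or}\qquad w_2\le\min\{w_1,w_3\}-\delta.
$$
\end{definition}

\begin{lemma}\label{dbl}
Let $\ve>0$ satisfy $72L\ve\le7/8$. There exist $\delta,R>0$, depending only on $\ve,m,\alpha,\beta$, such that the following holds for every $\lambda>0$. If $\ell_u(\tau)\ge\lambda$ and $u(t)$ has no $(\delta,R,\lambda)$-spike for $t\in[\tau,\tau+\ve\lambda^3]$, then $\ell_u(\tau+\ve\lambda^3)\ge2\lambda$.
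\end{lemma}

A single facet can be squeezed by shorter neighbors. We therefore estimate the lengths of all strings of consecutive facets at once, by a maximum principle in the two endpoints. For two-point arguments of this type in the setting of second order parabolic equations, see \cite{AC}.

\medskip
\noindent{\bf Proof. 1.} Replacing $u$ with $u(\tau+\lambda^3t,\lambda x)$, we can assume that $\tau=0$ and $\lambda=1$. The period is now some number $p>0$. By (\ref{slow}) and (\ref{48}), on $[0,\ve]$ we have
$$
\ell_i\ge1/2,\qquad|J|\le48\,m_1 .
$$
Set $\kappa\doteq2m_0/40^3$ and $C_1\doteq192\,m_1+48L$. Fix an integer $n_0\ge3$ with $n_0>4C_1/\kappa$, and let $R\doteq\max\{40,\,4n_0+1\}$. Next choose $A\ge1$ so large that
\begin{equation}\label{A}
\kappa A\ge\frac4\ve,\qquad\frac{m_0A}6>96L+\frac{2n_0}\ve.
\end{equation}
Finally, choose $\delta\in\,]0,1/4]$ so small that
\begin{equation}\label{del}
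3A\delta n_0\le\frac14,\qquad8A(\beta-\alpha+1)\sqrt\delta\le\frac12,\qquad\frac{3m_0}{8\delta}\ge(192\,m_1+m_0)A.
\end{equation}

\medskip
{\bf 2.} For $h\in[\alpha,\beta]$, consider the weighted average
$$
E(t,x,h)\doteq\int_0^{1/2}(4-8\xi)\,|u(t,x+\xi)-h|\,d\xi.
$$
The weight has integral one. Splitting the interval at $\xi=\frac12-\sqrt\delta$ and using (\ref{del}), we see that
\begin{equation}\label{small}
E(t,x,h)\le\delta\quad\Longrightarrow\quad8A\int_0^{1/2}|u(t,x+\xi)-h|\,d\xi\le\frac12.
\end{equation}
Let $E_i^+\doteq E(t,b_i,h_i)$, and let $E_i^-$ be the reflected average to the left of $a_i$. Define
$$
d_i\doteq\min\{D_i,\delta\},\quad e_i^\pm\doteq\min\{E_i^\pm,\delta\},\quad\hat a_i\doteq a_i+Ae_i^-,\quad\hat b_i\doteq b_i-Ae_i^+.
$$
For $0<\xi<1/2$, the function $|u(b_i+\xi)-h_i|=s_i(u(b_i+\xi)-h_i)$ is nondecreasing, and it equals $D_i$ when $\xi>\gamma_i$. Therefore
\begin{equation}\label{ed}
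d_i-4\delta\gamma_i\le e_i^+\le d_i,\qquad E_i^+=D_i\ \hbox{ if }\gamma_i=0.
\end{equation}
Since the weight is decreasing, we also have
\begin{equation}\label{cheb}
|u(b_i+)-h_i|\le E_i^+\le2\int_0^{1/2}|u(b_i+\xi)-h_i|\,d\xi.
\end{equation}

For integers $n\ge0$, introduce the barrier
$$
\phi_n(t)\doteq n\Lambda(t)-3A\delta\Big(n_0\bar n-\frac{\bar n^2}2\Big),\qquad\Lambda(t)\doteq\frac14+\frac{2t}\ve,\qquad\bar n\doteq\min\{n,n_0\}.
$$
Then $\phi_0=0$ and $0\le\phi_{n+1}-\phi_n\le9/4$. The sequence $(\phi_n)$ is convex, and
\begin{equation}\label{conv}
\phi_{n+1}-2\phi_n+\phi_{n-1}=3A\delta\qquad\hbox{for }1\le n<n_0.
\end{equation}
Let $N$ be the number of facets in a period. For $i\le j$ and $n=j-i+1$, set
$$
\Psi_{ij}\doteq\hat b_j-\hat a_i-A\sum_{k=i}^{j-1}d_k-\phi_n,\qquad\Psi_*\doteq p-A\sum_{k=1}^Nd_k-N\Lambda.
$$
We shall prove that, on $[0,\ve]$ and as long as $u$ is not constant,
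\begin{equation}\label{inv}
\Psi_*\ge0,\qquad\Psi_{ij}\ge0\quad\hbox{for all }i\le j.
\end{equation}
The lemma then follows, because $\Psi_{jj}(\ve)\ge0$ gives $\ell_j(\ve)\ge\phi_1(\ve)\ge2$.

At $t=0$ all facets have length at least $1$, while $\Lambda=1/4$ and $A\delta\le1/36$. Hence (\ref{inv}) holds initially. If $n\ge n_0+N$, then $\Psi_{ij}=\Psi_{i,j-N}+\Psi_*$. By periodicity, (\ref{inv}) thus reduces to finitely many inequalities. Between restarts, the functions involved are continuous and have right derivatives, which we denote by a prime. It suffices to check two facts. First, whenever (\ref{inv}) holds, any of these functions which vanishes has a strictly positive right derivative. This is shown in steps {\bf 3}--{\bf 5}. Second, (\ref{inv}) survives a restart. This is shown in step {\bf 6}.

\medskip
{\bf 3.} Assume that (\ref{inv}) holds at some time, with $\Psi_{ij}=0$. Then
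\begin{equation}\label{span}
b_j-a_i\le\phi_n+(n+1)A\delta\le4n.
\end{equation}
If $n\ge2$, we have
$$
0\ge\Psi_{ij}-\Psi_{i,j-1}=\ell_j-Ae_j^++\bigl[\gamma_{j-1}-A(d_{j-1}-e_{j-1}^+)\bigr]-(\phi_n-\phi_{n-1}),
$$
and the term in square brackets is nonnegative by (\ref{ed}). If $n=1$, we have $\ell_j=\phi_1+Ae_j^++Ae_j^-$. In both cases
\begin{equation}\label{in}
\ell_j\le\phi_n-\phi_{n-1}+Ae_j^++A\delta\,{\bf 1}_{\{n=1\}}\le4.
\end{equation}
We claim that
\begin{equation}\label{ends}
\hat b_j'\ \ge\ \begin{cases}-C_1A&\hbox{if }n\ge n_0,\\ -48L&\hbox{if }n<n_0,\\ m_0A/6-48L&\hbox{if }n<n_0\hbox{ and }E_j^+<\delta.\end{cases}
\end{equation}
By reflection, the same bounds then hold for $-\hat a_i'$, with $E_i^-$ in place of $E_j^+$.

{\it Case 1: $\gamma_j>0$.} If $E_j^+>\delta$, then $\hat b_j'=\dot b_j>0$. Assume now that $E_j^+\le\delta$. An integration by parts gives
$$
E_j^+=s_j\Big(8\int_0^{1/2}\bigl[U(t,b_j+\xi)-U(t,b_j)\bigr]d\xi-h_j\Big).
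$$
We differentiate in time, using $U_t=-J$, $J(b_j+)=0$ and $s_j\dot h_j>0$. By (\ref{small}),
$$
\dot E_j^+\le192\,m_1+8\,\dot b_j\int_0^{1/2}s_j\bigl[u(b_j+\xi)-u(b_j+)\bigr]d\xi\le192\,m_1+\frac{\dot b_j}{2A}.
$$
By (\ref{free}), (\ref{cheb}) and (\ref{in}) we have $\dot b_j\ge3m_0/(4\delta)$. Hence (\ref{del}) yields $\hat b_j'\ge\dot b_j/2-192\,m_1A\ge m_0A$.

{\it Case 2: $\gamma_j=0$.} Here $e_j^+=d_j$ is nonincreasing in time, so that $\hat b_j'\ge\dot b_j$. The inequality $\Psi_{i,j+1}\ge\Psi_{ij}$ implies
\begin{equation}\label{out}
\ell_{j+1}\ge\phi_{n+1}-\phi_n.
\end{equation}
If $n\ge n_0$, then (\ref{in}), (\ref{out}) and convexity give $\ell_{j+1}\ge\ell_j-AD_j$. The map $\ell\mapsto\ell^{-2}$ has Lipschitz constant $16$ on $[1/2,\infty[$. Hence (\ref{cont}) yields $\dot b_j\ge-192\,m_1A-48L\ge-C_1A$.

If $n<n_0$, using (\ref{conv}) we get instead $\ell_{j+1}\ge\ell_j+A\delta$. Since $\ell_j+A\delta\le5$, from (\ref{cont}) it follows that
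$$
\dot b_j\ge\frac{12\,m_0}{D_j}\cdot\frac{2A\delta}{125}-48L.
$$
As $D_j=E_j^+$, this completes the proof of (\ref{ends}).

\medskip
{\bf 4.} We first treat long strings. Consider any $n\ge3$ consecutive facets $I_i,\dots,I_j$ with $b_j-a_i\le4n$. They contain at least $n/5$ disjoint triples of consecutive facets. At most $n/10$ of these triples span an interval longer than $40$. Since there are no spikes, in each of the remaining triples one of the two differences $D_k$ is smaller than $\delta$. For this index, (\ref{Ddot}) gives $d_k'\le-24m_0/40^3$. All the other $d_k$ are nonincreasing. Therefore
\begin{equation}\label{gain}
\sum_{k=i}^{j-1}d_k'\le-\kappa n.
\end{equation}
If $\Psi_{ij}=0$ and $n\ge n_0$, then (\ref{span}), (\ref{ends}), (\ref{gain}) and (\ref{A}) imply
$$
\Psi_{ij}'\ge-2C_1A+\kappa An-\frac{2n}\ve\ge A\Big(\frac{\kappa n}2-2C_1\Big)>0.
$$
If $\Psi_*=0$, then $p\le4N$. Applying (\ref{gain}) to $3N$ consecutive facets, we find $\sum_{k=1}^Nd_k'\le-\kappa N$. Hence $\Psi_*'\ge N(\kappa A-2/\ve)>0$.

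\medskip
{\bf 5.} Next, let $\Psi_{ij}=0$ with $n<n_0$. Then one of the following holds:
\begin{equation}\label{alt}
E_j^+<\delta,\qquad\hbox{or}\qquad E_i^-<\delta,\qquad\hbox{or}\qquad n\ge2\ \hbox{ and }\ D_{j-1}<\delta.
\end{equation}
Otherwise, by (\ref{cheb}) and (\ref{span}), there would be a spike. Its middle interval is taken inside $I_j$ and its right interval is $[b_j,b_j+\frac12]$. Its left interval is $[a_j-\frac12,a_j]$ if $n=1$, and is taken inside $I_{j-1}$ if $n\ge2$.

In the first two cases of (\ref{alt}), the last bound in (\ref{ends}) applies at one endpoint. In the third case, (\ref{Ddot}) and $\ell_j\le4$ give $d_{j-1}'\le-3m_0/8$. In every case, by (\ref{A}),
$$
\Psi_{ij}'\ge\frac{m_0A}6-96L-\frac{2n_0}\ve>0.
$$

\medskip
{\bf 6.} Finally, let $t_*\le\ve$ be a restarting time, with (\ref{inv}) valid for $t<t_*$. By {\bf (R)}, to each new facet we can assign, periodically, an old facet whose limit it contains.

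For fixed $h$, the map
$$
x\mapsto x-A\min\{E(t_*,x,h),\delta\}
$$
is nondecreasing. Indeed $E_x\le8\int_0^{1/2}|u(t_*,x+\xi)-h|\,d\xi$, and (\ref{small}) applies wherever $E\le\delta$. Consequently, the point $\hat b$ of a new facet is at least the limit of the point $\hat b$ of the assigned old facet. The opposite inequality holds for $\hat a$.

Now compare a string of new facets with the string of old facets between the two assigned endpoints. The new string has no more elements than the old one, and $\phi_n$ is nondecreasing in $n$. Its sum $\sum d_k$ does not exceed the limit of the old sum, because $\min\{|h-h'|,\delta\}$ is a distance. Hence each new $\Psi_{ij}$ is at least the limit of an old one. The same is true for $\Psi_*$. This proves (\ref{inv}) at $t_*$, and the lemma follows. \qed

\section{Proof of Theorem \ref{t2}}\label{s6}

Take $\ve\doteq1/(960L)$, let $\delta,R$ be given by Lemma~\ref{dbl}, and set $\delta_0\doteq\delta/9$. Let $u$ be any weak solution, with $\bar u$ as in the theorem. In steps {\bf 1}--{\bf 3} we show that no spike can emerge from the initial time.

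\medskip
{\bf 1.} We begin with a maximum principle for the primitive $U$. Call $c\in\R$ {\it admissible} if the set $\{(t,x):u(t,x)=c\}$ has measure zero. This excludes at most countably many values. For admissible $c$ and any $\theta\in\R$, consider
$$
G(\tau,x)\doteq U(\tau,x)-cx-\theta
$$
on a rectangle $[0,t]\times[x_1,x_2]$. The bottom and the two lateral sides form its parabolic boundary $\Gamma$. We claim that every connected component of $\{G>0\}$ or of $\{G<0\}$ in the rectangle meets $\Gamma$. By the symmetry $u\mapsto-u$, $m(u)\mapsto m(-u)$, it suffices to consider $\{G>0\}$.

Almost every time $\tau$ is regular and has no facet of height $c$. At such a time,
\begin{equation}\label{sign}
J(\tau,\cdot)\ge0\quad\hbox{a.e.~in a neighborhood of each local maximum $y$ of }G(\tau,\cdot).
\end{equation}
Indeed, $J=0$ outside the facets, and $y$ cannot be interior to a facet. If $y=b_i$, then $h_i>c\ge u(y+)$, so that $s_i=-1$ by (\ref{mon}). If $y=a_i$, then $h_i<c\le u(y-)$, so that $s_i=1$. In both cases (\ref{flux}) gives $J\ge0$ on the half of $I_i$ adjacent to $y$.

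Suppose that a component $\Omega$ of $\{G>0\}$ does not meet $\Gamma$. Choose $\eta>0$ with $3\eta<\sup_\Omega G$. The set $K\doteq\Omega\cap\{G\ge\eta\}$ is compact and disjoint from $\Gamma$. Let $G_\nu,J_\nu$ be mollifications in $x$, by nonnegative kernels whose supports shrink to the origin as $\nu\to\infty$. We can assume $|G_\nu-G|<\eta/2$. Define
$$
H_\nu\doteq(G_\nu-2\eta)_+\,{\bf 1}_K,\qquad g_\nu(\tau)\doteq\max_xH_\nu(\tau,x).
$$
Near each point of the rectangle, $H_\nu$ coincides either with $(G_\nu-2\eta)_+$ or with zero. Hence $g_\nu$ is absolutely continuous, with $|\dot g_\nu|\le\|J(\tau)\|_{L^\infty}$. This bound is integrable away from $\tau=0$ by (\ref{48}), and all the $g_\nu$ vanish on a common neighborhood of $\tau=0$.

For a.e.~$\tau$ and every $\nu$, either $g_\nu(\tau)=\dot g_\nu(\tau)=0$, or $g_\nu(\tau)>0$ and
$$
\dot g_\nu(\tau)=-J_\nu(\tau,y_\nu),
$$
where $y_\nu$ is a point at which the maximum is attained. Any limit point $y$ of such $y_\nu$ maximizes $G(\tau,\cdot)$ on the section of $K$, and $G(\tau,y)\ge2\eta$. It is therefore a local maximum of $G(\tau,\cdot)$. By (\ref{sign}) we conclude that $\limsup_\nu\dot g_\nu(\tau)\le0$ for a.e.~$\tau$. Fatou's lemma now gives $g_\nu(\tau)\to0$ for every $\tau$. This contradicts $\sup_\Omega G>3\eta$, and proves the claim.

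We apply the claim as in the classical lap number argument \cite{M}. Suppose that $G(t,\cdot)$ has alternating strict signs at points $y_1<\dots<y_k$ of $]x_1,x_2[$. Each point $(t,y_i)$ is joined to $\Gamma$ by a path on which $G$ keeps its sign, and paths of opposite sign cannot meet. Hence:
\begin{itemize}
\item[{\bf (S)}] {\it Every alternating pattern of signs of $G(t,\cdot)$ also occurs along $\Gamma$, traversed from $(t,x_1)$ to $(t,x_2)$.}
\end{itemize}

\medskip
{\bf 2.} The solution takes values in $[\alpha,\beta]$. Indeed, let $c>\beta$ be admissible, and assume that $u(t)>c$ on a set of positive measure. For a suitable $\theta$, the function $G(t,\cdot)$ then displays the pattern $(-,+)$. The mean of $u$ is constant in time and smaller than $c$. So, on a wide enough rectangle, $G>0$ on the left side and $G<0$ on the right side, while $G(0,\cdot)$ is decreasing. This contradicts {\bf (S)}. The lower bound is proved in the same way.

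\medskip
{\bf 3.} We claim that there exist $r_0,t_0>0$ with the following property.
\begin{itemize}
\item[{\bf (M)}] {\it For every $t\in[0,t_0]$, on every interval of length $r_0$, the function $u(t)$ is within $L^\infty$ distance $4\delta_0$ of a monotone function.}
\end{itemize}
By compactness, it suffices to prove this near a given point $x_0$. Choose $w\in BV$ with $\|\bar u-w\|_{L^\infty}<\delta_0$, and set $w^\pm\doteq w(x_0\pm)$. After a reflection we can assume $w^-\le w^+$. Choose $r>0$ so that
$$
|\bar u-w^-|\le\delta_0\ \hbox{ on }\,]x_0-r,x_0[\,,\qquad|\bar u-w^+|\le\delta_0\ \hbox{ on }\,]x_0,x_0+r[\,.
$$
Choose $t_0>0$ so that $\|U(t)-U(0)\|_{L^\infty}\le\delta_0r/4$ for $t\le t_0$. Let $Q\doteq\,]x_0-r',x_0+r'[\,$, where $0<r'<r$ and $(\beta-\alpha)r'\le\delta_0r/4$.

Let $c\in[\alpha,\beta]$ be admissible, with $|c-w^\pm|\ge2\delta_0$, and consider
$$
G_0(t,x)\doteq U(t,x)-U(0,x_0)-c\,(x-x_0)
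$$
on $[0,t_0]\times[x_0-r,x_0+r]$. On either side of $x_0$, the slope of $G_0(0,\cdot)$ has the sign of $w^\pm-c$ and absolute value at least $\delta_0$. Hence $|G_0|\ge3\delta_0r/4$ on the lateral sides, while $|G_0|\le\delta_0r/2$ on $[0,t_0]\times Q$. Subtracting from $G_0$ a value which it takes on $[0,t_0]\times Q$ therefore does not change its sign on the lateral sides. We apply {\bf (S)} to all these differences.
\begin{itemize}
\item If $c>w^+$, the pattern $(-,+)$ does not occur on $\Gamma$. Hence $u(t)\le c$ on $Q$.
\item If $c<w^-$, the pattern $(+,-)$ does not occur on $\Gamma$. Hence $u(t)\ge c$ on $Q$.
\item If $w^-<c<w^+$, the pattern $(-,+,-)$ does not occur on $\Gamma$. Hence $G_0(t,\cdot)$ is quasiconvex on $Q$. This means that $u(t)\le c$ to the left of some point of $\overline Q$, and $u(t)\ge c$ to the right of it.
\end{itemize}
Since admissible values are dense, on $Q$ we obtain $w^--2\delta_0\le u(t)\le w^++2\delta_0$. If $w^+-w^-\le4\delta_0$, then $u(t)$ is within $4\delta_0$ of a constant. Otherwise, by the third case, the truncation of $u(t)$ to the range $[w^-+2\delta_0,\,w^+-2\delta_0]$ is nondecreasing on $Q$, and it differs from $u(t)$ by at most $4\delta_0$. This proves {\bf (M)}.

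Decreasing $t_0$, we also assume that
\begin{equation}\label{t0}
t_0\le\ve\,(r_0/R)^3.
\end{equation}

\medskip
{\bf 4.} Let $s\in\,]0,t_0[$ be a regular time. We construct front tracking solutions $u_n$ on $[s,t_0]$, with the same mean as $u$, such that $U_n\to U$ uniformly and, for all large $n$,
\begin{equation}\label{AB}
\frac1{\ell_{u_n}(t)^3}\le\frac{10\,\ve}{t-s}\qquad\hbox{for all }t\in\,]s,t_0].
\end{equation}
If $u(s)$ is constant, then $u$ remains constant by Theorem~\ref{t1}, and we take $u_n=u$.

Otherwise, set $\lambda_0\doteq\ell_u(s)>0$. Let $u_n(s)=u(s)$ on the facets of $u(s)$. Divide each remaining interval into cells of length at most $1/n$, and on each cell let $u_n(s)$ be the average of $u(s)$. The monotonicity (\ref{mon}) is preserved. Hence every facet of $u_n(s)$ contains a facet of $u(s)$, and
$$
\ell_{u_n}(s)\ge\lambda_0,\qquad\TV\{\Phi(u_n(s))\}=\TV\{\Phi(u(s))\}.
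$$
By (\ref{diss2}) and Theorem~\ref{t1}, $U_n(t)\to U(t)$ in $L^2$, uniformly for $t\in[s,t_0]$. These functions are uniformly Lipschitz continuous in $x$, so the convergence is uniform in both variables.

Thus, for large $n$, the averages of $u_n(t)$ and $u(t)$ over any interval of length at least $\lambda_0/2$ differ by less than $\delta_0/2$. By {\bf (M)} and the choice $\delta=9\delta_0$, the function $u_n(t)$ has no $(\delta,R,\lambda)$-spike when $t\in[s,t_0]$ and $\lambda_0\le\lambda\le r_0/R$.

Set $\lambda_k\doteq2^k\lambda_0$, $\tau_0\doteq s$ and $\tau_{k+1}\doteq\tau_k+\ve\lambda_k^3$. If $\tau_{k+1}\le t_0$, then $\lambda_k\le r_0/R$ by (\ref{t0}). By induction, Lemma~\ref{dbl} gives $\ell_{u_n}(\tau_k)\ge\lambda_k$ whenever $\tau_k\le t_0$. For such $k$ and $t\in[\tau_k,\tau_{k+1}]$, from (\ref{slow}) we get $\ell_{u_n}(t)\ge\lambda_k/2$. Therefore
$$
t-s\le\frac87\,\ve\lambda_k^3\le\frac{64}7\,\ve\,\ell_{u_n}(t)^3,
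$$
which proves (\ref{AB}).

By (\ref{AB}) and (\ref{48}), the flux of $u_n$ is bounded by $12m_1(10\ve)^{2/3}(t-s)^{-2/3}$. We integrate in time, let $n\to\infty$, and then let $s\to0$ along regular times. This yields
\begin{equation}\label{hold}
\|U(t)-U(0)\|_{L^\infty}\le C\,t^{1/3}\qquad\hbox{for all }t\in[0,t_0],
\end{equation}
with $C\doteq36\,m_1(10\ve)^{2/3}$.

\medskip
{\bf 5.} Let $u,v$ be two weak solutions with initial datum $\bar u$, and choose $t_0$ so that the previous steps apply to both. Fix $t\in\,]0,t_0]$, and let $s<t/2$ be a regular time for both solutions. Let $u_n,v_n$ be the approximations of step {\bf 4}. We integrate (\ref{gron}) for this pair over $[2s,t]$. By (\ref{AB}), for large $n$,
$$
\|V_n(t)-U_n(t)\|_{L^2}\le\Big(\frac{t-s}s\Big)^{240L\ve}\,\|V_n(2s)-U_n(2s)\|_{L^2}.
$$
Here $240L\ve=1/4$. Letting $n\to\infty$ and using (\ref{hold}) for both solutions, we obtain
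$$
\|v(t)-u(t)\|_{-1}\le\Big(\frac ts\Big)^{1/4}\cdot2C\,(2s)^{1/3}.
$$
The right hand side tends to zero as $s\to0$. Hence $u=v$ on $[0,t_0]$. Theorem~\ref{t1}, applied with $s=t_0$, extends this identity to $[0,T]$. \qed

\end{document}
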